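\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sep}{\operatorname{sep}}

\title{A short proof of the canonical directed tree-decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulou, Kawarabayashi, Kreutzer and Kwon showed that the tangles of order $k+1$ of a digraph are distinguished by a directed tree-decomposition of edge-width at most $k^2+2k$. We give a short, self-contained proof with the same bound. The main idea is to uncross sets of tangles instead of sets of vertices, after which the classical argument of Gomory and Hu applies. A greedy construction of the bags also places distinguishable tangles of large order at different nodes. For fixed $k$, everything can be computed in polynomial time, including the list of all tangles of order $k+1$.
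\end{abstract}

\section{Introduction}

\subsection{Tangles and tree-decompositions}

A \emph{tangle} describes a highly connected part of a graph by choosing, for each separation of small order, the side on which that part lies. Robertson and Seymour~\cite{GMX} introduced tangles and proved that one tree-decomposition suffices to tell all maximal tangles apart. This theorem turns information about individual tangles into information about the whole graph, and it now has several short proofs~\cite{Car,EKT,CK}. These proofs produce a nested set of separations. They rely on the fact that all four corners of two crossing separations are again separations.

\subsection{From graphs to digraphs}

Directed tree-decompositions go back to Reed~\cite{Reed} and to Johnson, Robertson, Seymour and Thomas~\cite{JRST}. In a digraph only two of the four corners need be separations, so the undirected proofs do not carry over. Nevertheless, Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{GKKK} obtained a directed analogue, which we first state informally.

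\begin{theorem}[\cite{GKKK}]\label{thm:informal}
For every $k$, the tangles of order $k+1$ of a digraph are distinguished by a directed tree-decomposition whose guards have size at most $k^2+2k$. For fixed $k$, such a decomposition can be found in polynomial time.
\end{theorem}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:alg}. The core of the theorem is the existence of a \emph{tree-labelling}: a tree on the set of tangles whose edges carry distinguishing separations of minimum order. We know of no earlier proof other than that of~\cite{GKKK}. A related decomposition for edge-connectivity was found recently by Bria\'nski, Hatzel, Okrasa and Pilipczuk~\cite{BHOP}.

\subsection{The new proof}

Our proof differs from the original in three places.

\begin{enumerate}
\item The tree-labelling in~\cite{GKKK} is built by ranking the tangles, choosing minimal separations, forming a transitive acyclic digraph, and removing conflicts until a tree remains. We record only which tangles lie on each side of a separation. These sets satisfy one uncrossing rule (Lemma~\ref{lem:uncross}), which is all that the argument of Gomory and Hu~\cite{GH} needs. The trees for different orders may then be joined arbitrarily. For undirected graphs, a connection between tangles and Gomory--Hu trees appears in~\cite{DHL}.

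\item The formal statement in~\cite{GKKK} ties the tangles to the edge labels but not to the bags. It therefore follows from the tree-labelling theorem alone, by putting all vertices in one bag. So as not to rest on this, we prove more: the bags can be chosen so that tangles of order greater than $2(k^2+2k)$ live at different nodes whenever a separation of order at most $k$ distinguishes them. A single greedy choice takes the place of the two rounds of conflict resolution in~\cite{GKKK}. From that paper we keep the idea of adding to a guard one separator for each vertex of a given separator. The way we discard old guard vertices comes from~\cite{JRST,Reed}, and our case distinction resembles the one used for unbreakable decompositions of graphs~\cite{CLPPS}.

\item The algorithm in~\cite{GKKK} finds tangles through brambles and well-linked sets, and loses a factor of three in the order. We list all tangles directly. For symmetric connectivity functions this was achieved by Grohe and Schweitzer~\cite{GS}. We use the familiar device of breaking ties between orders, see~\cite{GMX,vBD}.
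\end{enumerate}

Sections~\ref{sec:prelim}--\ref{sec:tangles} contain the definitions and three elementary lemmas. Versions of these lemmas are in~\cite{GKKK}, and we prove them here. Section~\ref{sec:label} constructs the tree-labelling, Section~\ref{sec:dec} the decomposition, and Section~\ref{sec:alg} gives the algorithm. No outside result is used. We do not revisit the application to disjoint paths in~\cite{GKKK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs and Strong Sets}

Throughout, $G$ is a finite digraph with vertex set $V\neq\emptyset$, and $n=|V|$. A non-empty set of vertices is \emph{strong} if it induces a strongly connected subdigraph. A \emph{component} is a maximal strong set. The union of two intersecting strong sets is strong. Hence a strong set that avoids $S\subseteq V$ and meets a component $C$ of $G-S$ is contained in $C$. We use this without further comment.

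\subsection{Directed Tree-Decompositions}

The edges of a rooted tree $L$ are directed away from the root, and $L_t$ denotes the subtree formed by $t$ and its descendants.

\begin{definition}\label{def:dtd}
A \emph{directed tree-decomposition} $(L,\beta,\omega)$ of $G$ consists of a rooted tree $L$, a \emph{bag} $\beta(t)\subseteq V$ for each node $t$, and a \emph{guard} $\omega(e)\subseteq V$ for each edge $e$, such that
\begin{enumerate}
\item every vertex lies in exactly one bag, and
\item for each edge $e=(s,t)$, the set $\beta(L_t):=\bigcup_{u\in V(L_t)}\beta(u)$ is a component of $G-\omega(e)$ or is empty.
\end{enumerate}
It is \emph{proper} if no $\beta(L_t)$ is empty. Its \emph{edge-width} is the largest size of a guard.
\end{definition}

\begin{remark}
Several versions of the second condition are in use, see~\cite{KHK}. Definition~2.2 of~\cite{GKKK} asks for a component, while the proof in Section~7 of that paper provides a union of components, possibly empty. Our condition is stronger than the latter. The empty set has to be allowed, since Proposition~\ref{prop:empty} shows that the theorem is false otherwise.
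\end{remark}

\section{Directed Separations}\label{sec:sep}

\begin{definition}
Let $A\cup B=V$. The pair $X=(A,B)$ is \emph{forward} if no edge goes from $B\setminus A$ to $A\setminus B$, and \emph{backward} if its \emph{reverse} $\overline X=(B,A)$ is forward. In either case $X$ is a \emph{separation}, with \emph{separator} $\sep(X)=A\cap B$ and \emph{order} $|X|=|A\cap B|$. Two separations are \emph{aligned} if both are forward or both are backward.
\end{definition}

For any separations $X$ and $Y$, one of $X,\overline X$ is aligned with $Y$. For $X=(A,B)$ and $Y=(A',B')$ put
\[
X\vee Y=(A\cup A',\,B\cap B'),\qquad X\wedge Y=(A\cap A',\,B\cup B').
\]

\begin{lemma}\label{lem:modular}
If $X$ and $Y$ are aligned, then $X\vee Y$ and $X\wedge Y$ are separations. Each vertex lies in as many of their two separators as of $\sep(X),\sep(Y)$. In particular $|X\vee Y|+|X\wedge Y|=|X|+|Y|$.
\end{lemma}

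\begin{proof}
Encode $(A,B)$ by the function $f$ that equals $2$ on $A\setminus B$, $1$ on $A\cap B$ and $0$ on $B\setminus A$. The pair is forward exactly when $f(v)\le f(u)+1$ for all edges $(u,v)$, and backward exactly when $f(u)\le f(v)+1$ for all edges $(u,v)$. The operations $\vee$ and $\wedge$ are the pointwise maximum and minimum. They preserve each of these conditions, and at every vertex they only permute the two values.
\end{proof}

\section{Tangles}\label{sec:tangles}

\begin{definition}
Let $T$ be a set of separations. It \emph{orients} $X$ if it contains $X$ or $\overline X$. If $(A,B)\in T$, then $A$ is a \emph{small side} of $T$. We call $T$ a \emph{partial tangle} if no three small sides, not necessarily distinct, cover $V$. A \emph{tangle of order $m$} is a partial tangle that orients exactly the separations of order less than $m$.

A separation $X$ \emph{distinguishes} two partial tangles if one contains $X$ and the other contains $\overline X$. They are \emph{distinguishable} if such an $X$ exists.
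\end{definition}

A partial tangle never contains both $X$ and $\overline X$. If $T$ is a tangle of order greater than $k$, then $T_{|k}=\{X\in T:|X|\le k\}$ is a tangle of order $k+1$. For a set $\TT$ of such tangles we write $\TT_{|k}=\{T_{|k}:T\in\TT\}$.

\begin{lemma}\label{lem:corner}
Let $T$ be a partial tangle that orients two aligned separations $X$ and $Y$.
\begin{enumerate}
\item If $T$ orients $X\vee Y$, then $X\vee Y\in T$ if and only if $X\in T$ and $Y\in T$.
\item If $T$ orients $X\wedge Y$, then $X\wedge Y\in T$ if and only if $X\in T$ or $Y\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=(A,B)$ and $Y=(A',B')$. The sets $A$, $A'$ and $B\cap B'$ cover $V$, which gives ``if'' in the first statement. The set $A\cup A'$ covers $V$ together with either of $B,B'$, which gives ``only if''. The second statement is the first applied to $\overline X$ and $\overline Y$.
\end{proof}

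\begin{lemma}\label{lem:comp}
Let $T$ be a partial tangle that orients all separations with separator $S$. Then exactly one component $C_T(S)$ of $G-S$ is contained in no small side of $T$. A separation $(A,B)$ with separator $S$ belongs to $T$ if and only if $C_T(S)\subseteq B$.
\end{lemma}

\begin{proof}
List the components $C_1,\dots,C_m$ of $G-S$ in topological order, and consider the separations
\begin{equation}\label{eq:top}
X_i=(S\cup C_1\cup\dots\cup C_i,\ S\cup C_{i+1}\cup\dots\cup C_m)\qquad(0\le i\le m).
\end{equation}
Since $V$ is not a small side, $X_0\in T$ and $X_m\notin T$. So $X_{i-1},\overline{X_i}\in T$ for some $i$. Each component other than $C_i$ lies in one of the two corresponding small sides. These two sides cover $V\setminus C_i$, so no small side contains $C_i$. The last statement follows because $C_i$ lies in $A\setminus B$ or in $B\setminus A$.
\end{proof}

\section{Tangle Tree-Labellings}\label{sec:label}

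\begin{definition}\label{def:label}
A \emph{tree-labelling} of a set $\TT$ of tangles is a tree with node set $\TT$, together with a separation $\gamma(e)$ for each edge $e$, that has the following property. For distinct $T,T'\in\TT$, every label of least order on the path from $T$ to $T'$ distinguishes $T$ and $T'$, and no separation of smaller order does.
\end{definition}

Definition~6.1 of~\cite{GKKK} also asks that each label be a distinguisher of minimum order for some pair on opposite sides of its edge. The two ends of the edge always form such a pair.

\begin{theorem}[{\cite[Theorem 6.2]{GKKK}}]\label{thm:label}
Every non-empty set of pairwise distinguishable tangles has a tree-labelling.
\end{theorem}

As in~\cite{GKKK}, we begin with the case in which all labels have the same order.

\subsection{Distinguishers of One Order}

Let $\KK$ be a non-empty set of tangles of order $l+1$, no two of which are distinguished by a separation of order less than $l$. A \emph{cut} is a set of the form
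\[
[X]=\{T\in\KK: X\in T\},
\]
where $X$ is a separation of order at most $l$. The complement of $[X]$ in $\KK$ is the cut $[\overline X]$.

\begin{lemma}\label{lem:uncross}
If $U$ and $W$ are cuts, then $U\cup W$ or $U\setminus W$ is a cut.
\end{lemma}

\begin{proof}
We may assume that $W\cap U$ and $W\setminus U$ are non-empty, as otherwise one of the two sets in the statement is $U$. Let $U=[X]$ and $W=[Y]$, and suppose first that $X$ and $Y$ are aligned. If $|X\vee Y|<l$, then by Lemma~\ref{lem:corner} this separation distinguishes a tangle in $W\cap U$ from one in $W\setminus U$, which is impossible. Hence $|X\wedge Y|\le l$ by Lemma~\ref{lem:modular}, and $[X\wedge Y]=U\cup W$ by Lemma~\ref{lem:corner}.

Otherwise $\overline X$ and $Y$ are aligned. The same argument shows that $(\KK\setminus U)\cup W$ is a cut, and its complement is $U\setminus W$.
\end{proof}

\begin{lemma}\label{lem:GH}
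There is a tree with node set $\KK$ in which both sides of every edge are cuts.
\end{lemma}

\begin{proof}
Following Gomory and Hu~\cite{GH}, we maintain a tree whose nodes are the non-empty parts of a partition of $\KK$, such that the tangles on either side of each edge form a cut. We start with the single part $\KK$.

Suppose that a part $P$ contains two tangles. As they are distinct, some cut $U$ contains exactly one of them. Let $W_1,\dots,W_d$ be the sets of tangles in the branches of the tree at $P$. These are cuts, and they partition $\KK\setminus P$. For $i=1,\dots,d$ in turn, replace $U$ by one of $U\cup W_i$ and $U\setminus W_i$ that is a cut. Step $i$ changes $U$ only inside $W_i$. So in the end $U$ still splits $P$, and each $W_i$ is contained in $U$ or disjoint from it.

Replace $P$ by two adjacent nodes $P\cap U$ and $P\setminus U$. Attach the branches contained in $U$ to the first and the other branches to the second. The new edge has sides $U$ and $\KK\setminus U$, and the old edges keep their sides. Repeat until all parts are singletons.
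\end{proof}

\subsection{Distinguishers of Different Orders}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
We use induction on the size of the given set $\TT$, the case $|\TT|=1$ being trivial. Let $l$ be the least order of a separation that distinguishes two members of $\TT$. Every member is distinguished from another one, and so has order greater than $l$. Apply Lemma~\ref{lem:GH} to $\KK=\TT_{|l}$. Label each edge of the resulting \emph{outer} tree with a separation $X$ such that $[X]$ is one of its sides. These labels have order exactly $l$.

For $K\in\KK$ let $\TT_K=\{T\in\TT:T_{|l}=K\}$. Since $|\KK|\ge2$, each class $\TT_K$ has a tree-labelling by induction. Its labels have order greater than $l$, because each distinguishes two members of $\TT_K$. Take the union of these trees. For each outer edge $KK'$, add an edge with the same label between an arbitrary member of $\TT_K$ and an arbitrary member of $\TT_{K'}$. This gives a tree on $\TT$.

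Let $T,T'\in\TT$ be distinct. If they lie in one class, then so does the path between them, and the required property holds by induction. Otherwise the labels of least order on their path are exactly the labels on the outer path from $T_{|l}$ to $T'_{|l}$. Each of these distinguishes $T$ and $T'$ and has the least possible order $l$.
\end{proof}

\section{From Tree-Labellings to Tree-Decompositions}\label{sec:dec}

The next definition is Definition~7.1 of~\cite{GKKK}, with each tangle identified with its node.

\begin{definition}\label{def:for}
A \emph{directed tree-decomposition for} a set $\TT$ of tangles is a directed tree-decomposition $(L,\beta,\omega)$ with $\TT\subseteq V(L)$, together with a separation $\gamma(e)$ for each edge $e$, such that
\begin{enumerate}
\item the subgraph of $L$ induced by $\TT$, with the labels $\gamma$, is a tree-labelling of $\TT$, and
\item $\sep(\gamma(e))\subseteq\omega(e)$ for every edge $e$ of $L$.
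\end{enumerate}
We say that it \emph{extends} this tree-labelling.
\end{definition}

Fix $k\ge0$ and put $w=k^2+2k$. To state our additional conclusion, call a tangle $T$ \emph{large} if its order exceeds $2w$. For such a tangle,
\begin{equation}\label{eq:meet}
C_T(S)\cap C_T(S')\neq\emptyset\qquad\text{whenever }|S|,|S'|\le w.
\end{equation}
Indeed, the component of $G-S$ that contains $C_T(S\cup S')$ lies in no small side, so it is $C_T(S)$. The same holds for $S'$.

In a directed tree-decomposition of edge-width at most $w$, say that $T$ \emph{enters} a node $t$ if $t$ is the root or $\beta(L_t)=C_T(\omega(e))$ for the edge $e$ into $t$. By~\eqref{eq:meet}, if $T$ enters a node other than the root, then it enters its parent and none of its siblings. So the nodes entered by $T$ form a path from the root. We say that $T$ \emph{lives} at the last node of this path.

\begin{theorem}\label{thm:main}
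Let $\TT$ be a non-empty set of tangles of order greater than $k$. Then $\TT_{|k}$ has a tree-labelling, and every tree-labelling of $\TT_{|k}$ extends to a directed tree-decomposition for $\TT_{|k}$ of edge-width at most $k^2+2k$.

Moreover, the extension can be chosen so that any two large tangles $T,T'$ of $G$ with $T_{|k}\ne T'_{|k}$ live at different nodes.
\end{theorem}

The first paragraph is Theorem~7.2 of~\cite{GKKK}. The next lemma is needed only for the second.

\subsection{Splitting a Region}

A \emph{region} is a pair $(D,Z)$ in which $|Z|\le w$ and $D$ is a component of $G-Z$. It \emph{holds} a large tangle $T$ if $D=C_T(Z)$.

\begin{lemma}\label{lem:split}
For every region $(D,Z)$ there is a family of regions $(D',Z')$, called its \emph{children}, with the following properties. The sets $D'$ are pairwise disjoint proper subsets of $D$. If $(D,Z)$ holds large tangles $T,T'$ with $T_{|k}\neq T'_{|k}$, then some child holds $T$ or $T'$.
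\end{lemma}

\begin{proof}
We consider the pairs $(S,C)$ in which $|S|\le k$, the set $S$ meets $D$, and $C$ is a component of $G-S$. Call such a pair \emph{light} if $|C\cap Z|\le k$, and \emph{heavy} otherwise. For every pair, $C\cap D$ is a proper subset of $D$, and
\begin{equation}\label{eq:inside}
\text{a strong set that avoids $S\cup(Z\cap C)$ and meets both $C$ and $D$ lies in $C\cap D$.}
\end{equation}
Indeed, such a set lies in $C$, hence avoids $Z$, and hence lies in $D$.

Let $T,T'$ be as in the statement. By Lemma~\ref{lem:comp} we have $C_T(S)\neq C_{T'}(S)$ for some $S$ with $|S|\le k$. Both components meet the strong set $D$ by~\eqref{eq:meet}, so $S$ meets $D$. Thus $(S,C_T(S))$ and $(S,C_{T'}(S))$ are among our pairs.

\medskip\noindent\emph{Case 1: some set $S_0$ occurs in two heavy pairs.}
Every component $C$ of $G-S_0$ then misses more than $k$ vertices of $Z$, so $Z_C=S_0\cup(Z\cap C)$ has size at most $w$. As children take, for all $C$, the regions $(Q,Z_C)$ such that $Q$ meets both $C$ and $D$. By~\eqref{eq:inside}, these sets $Q$ are pairwise disjoint proper subsets of $D$. For $C=C_T(S_0)$, the component $C_T(Z_C)$ meets both $C$ and $D$ by~\eqref{eq:meet}. So a child holds $T$.

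\medskip\noindent\emph{Case 2: no set occurs in two heavy pairs.}
Choose disjoint \emph{pieces} $P_1,P_2,\dots$ greedily, for as long as possible. Let $P_j$ be a largest strong subset of $D\setminus(P_1\cup\dots\cup P_{j-1})$ that is contained in the component of some light pair, and let $(S_j,C_j)$ be such a pair. As single vertices are strong, the pieces cover $C\cap D$ for every light pair $(S,C)$. For a light pair put
\[
Z(S,C)=S\cup(Z\cap C)\cup\bigcup\{S_j: P_j\cap S\neq\emptyset\}.
\]
At most $k$ pieces meet $S$, so $|Z(S,C)|\le k+k+k^2=w$. We claim that
\begin{equation}\label{eq:piece}
\text{every component $Q$ of $G-Z(S,C)$ that meets both $C$ and $D$ lies in one piece.}
\end{equation}
By~\eqref{eq:inside} we have $Q\subseteq C\cap D$, so there is a first piece $P_j$ that meets $Q$. The set $P_j\cup Q$ is a strong subset of $D$ and avoids all earlier pieces. If $P_j$ avoids $S$, then $P_j\cup Q\subseteq C$. If $P_j$ meets $S$, then $Q$ avoids $S_j$, and so $P_j\cup Q\subseteq C_j$. In both cases $P_j\cup Q$ was a candidate for $P_j$. Hence $Q\subseteq P_j$, which proves~\eqref{eq:piece}.

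Put $Z_j=Z(S_j,C_j)$. As children take, for all $j$, the regions $(Q,Z_j)$ such that $Q$ meets $P_j$. By~\eqref{eq:piece}, each such $Q$ lies in $P_j\subseteq C_j\cap D$. So these sets are pairwise disjoint proper subsets of $D$.

Finally, one of the two pairs given by $T$ and $T'$ is light, say $(S,C)$ with $C=C_T(S)$. By~\eqref{eq:meet} and~\eqref{eq:piece}, the component $C_T(Z(S,C))$ lies in some piece $P_j$. By~\eqref{eq:meet} again, $C_T(Z_j)$ meets $P_j$. So a child holds $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Distinct tangles of order $k+1$ are distinguishable, so $\TT_{|k}$ has a tree-labelling by Theorem~\ref{thm:label}.

Take a root with empty bag, whose children are the regions $(D,\emptyset)$ for the components $D$ of $G$. Give each region the children provided by Lemma~\ref{lem:split}, recursively. This stops because the sets $D$ shrink. The edge into $(D,Z)$ gets the guard $Z$ and the label $(Z,V)$. The bag of $(D,Z)$ consists of the vertices of $D$ that lie in no child. The result is a proper directed tree-decomposition of edge-width at most $w$. No large tangle $T$ lives at the root, since it enters $(C_T(\emptyset),\emptyset)$. By Lemma~\ref{lem:split}, large tangles $T,T'$ that live at the same region satisfy $T_{|k}=T'_{|k}$.

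Now take any tree-labelling of $\TT_{|k}$ and identify one of its nodes with the root. Give its other nodes empty bags, and give each of its edges $e$ the guard $\sep(\gamma(e))$. This guard has size at most $k$, since $\gamma(e)$ distinguishes two tangles of order $k+1$. The conditions of Definitions~\ref{def:dtd} and~\ref{def:for} hold, and each large tangle lives where it did before.
\end{proof}

\subsection{Empty Sets Are Unavoidable}

In our construction a large tangle lives at a region, and not at its node of the tree-labelling. The following examples, which are not used elsewhere, show that the theorem forces empty bags at such nodes, whatever the bound on the edge-width.

\begin{proposition}\label{prop:empty}
Let $k\ge2$ and $b\ge0$.
\begin{enumerate}
\item Some digraph has a set $\TT$ of tangles of order $k+1$ such that no directed tree-decomposition for $\TT$ of edge-width at most $b$ is proper.
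\item Even if the sets $\beta(L_t)$ may be arbitrary unions of components, there is a tree-labelling of tangles of order $k+1$ such that in every extension of edge-width at most $b$ the set $\beta(L_T)$ is empty for one of its nodes $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both digraphs are built from bidirected cliques with more than $2b+3k$ vertices each. We identify such a clique $K$ with the tangle of all separations $(A,B)$ of order at most $k$ with $K\subseteq B$. If $|S|\le b$, then a union of components of $G-S$ that meets $K$ contains $K\setminus S$, which is more than half of $K$. So two disjoint sets $\beta(L_t)$ never meet the same clique.

(1) Let $H$ consist of a central clique and five disjoint outer cliques, each sharing one vertex with the central one. Take copies $H_1,\dots,H_4$ of $H$, add all edges from $H_i$ to $H_j$ for $i<j$, and let $\TT$ consist of the $24$ cliques. The least order of a distinguisher is $1$ within a copy and $0$ between copies. So in any tree-labelling each copy spans a subtree with labels of order $1$. A separation of order $1$ can split the six tangles of a copy only by cutting off one outer clique, so this subtree is a star. A separation of order $0$ splits the copies into an initial and a final segment, so the other three edges join consecutive stars.

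Let $(s,t)$ be the edge between the second and third stars, directed as in $L$. Its side containing $t$ has at least $10-3=7$ leaves of the tree-labelling, and these have pairwise disjoint subtrees in $L_t$. In a proper decomposition $\beta(L_t)$ would therefore meet seven cliques. But it would also be strong, and so lie in one copy of $H$.

(2) Take a clique $K$ and pairwise disjoint further cliques. Three of them, $K_1,K_2,K_3$, share two vertices each with $K$, and $3(b+1)$ others share one vertex each with $K$. In the tree, join each $K_i$ to $K$ and attach $b+1$ of the other cliques to each $K_i$ as leaves. Label each edge with the separation, of order $2$ or $1$, that cuts off the clique at its end farther from $K$. This is a tree-labelling.

In any extension two of the $K_i$ are children of $K$, so for one of them $D=\beta(L_{K_i})$ misses the clique $K$. Every clique that $D$ meets then has its own vertex of $K$ in the guard of $D$. Hence $D$ meets at most $b$ cliques, and one of the $b+1$ leaves $T$ attached to $K_i$ has $\beta(L_T)=\emptyset$.
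\end{proof}

We do not decide whether, when unions of components are allowed, \emph{some} tree-labelling has an extension that places every large tangle at its own node. This is not part of the theorem of~\cite{GKKK}.

\section{Algorithmic Aspects}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Given $G$ and $k$, one can compute in time $n^{O(k+1)}$ all tangles of order $k+1$ and, for any non-empty set of them, a decomposition as in Theorem~\ref{thm:main}.
\end{theorem}

Give the $i$-th vertex the weight $2^n+2^{i-1}$. Then distinct sets have distinct weights, and smaller sets are lighter. Let $S_1,\dots,S_N$ be the sets of at most $k$ vertices in order of increasing weight, so that $N\le(n+1)^k$. A \emph{$j$-germ} is a partial tangle that orients exactly the separations whose separator is one of $S_1,\dots,S_j$. The only $0$-germ is the empty set, and the $N$-germs are the tangles of order $k+1$. By Lemma~\ref{lem:comp}, we can store a $j$-germ $T$ as the list $C_T(S_1),\dots,C_T(S_j)$.

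The next proof uses a weighted form of the uncrossing in Lemma~6.13 of~\cite{GKKK}.

\begin{lemma}\label{lem:count}
There are at most $1+jn^2$ different $j$-germs.
\end{lemma}

\begin{proof}
Let $C\ne C'$ be components of $G-S_j$. We show that at most one $(j-1)$-germ can be extended to a $j$-germ both by $C$ and by $C'$. Suppose that two germs $T,T'$ can, and take $Y\in T\setminus T'$. By~\eqref{eq:top}, some separation $X$ with separator $S_j$ has $C$ and $C'$ on different sides. Reversing it if necessary, we may assume that it is aligned with $Y$. It distinguishes the two extensions of $T$, and also those of $T'$.

Since $\sep(Y)$ is lighter than $S_j$, Lemma~\ref{lem:modular} shows that $X\vee Y$ or $X\wedge Y$ has a separator lighter than $S_j$. That separation is already oriented by $T$ and $T'$. But by Lemma~\ref{lem:corner}, in the first case $X\vee Y$ distinguishes the two extensions of $T$, and in the second case $X\wedge Y$ distinguishes the two extensions of $T'$. This is a contradiction.

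A germ with $d$ extensions thus accounts for $\binom d2\ge d-1$ pairs $\{C,C'\}$ of its own. So the number of germs grows by at most $n^2$ in each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $j=1,\dots,N$, append each component of $G-S_j$ to each $(j-1)$-germ, and keep the lists that describe germs. To test a list $C_1,\dots,C_j$, let $T$ consist of all separations $(A,B)$ with $A\cap B=S_i$ and $C_i\subseteq B$ for some $i\le j$. Let $R_i^+$ be the set of vertices reachable from $C_i$ in $G-S_i$, and $R_i^-$ the set of vertices that can reach $C_i$ in $G-S_i$. Both separations $(V\setminus R_i^\pm,\,R_i^\pm\cup S_i)$ belong to $T$. Every $(A,B)\in T$ with separator $S_i$ has $A\subseteq V\setminus R_i^+$ if it is forward, and $A\subseteq V\setminus R_i^-$ if it is backward. So $T$ is a germ exactly when any three of the sets $R_i^\pm$, with repetitions allowed, have a common vertex. In that case $C_T(S_i)=R_i^+\cap R_i^-=C_i$. By Lemma~\ref{lem:count}, we obtain all tangles of order $k+1$ in time $n^{O(k+1)}$.

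The rest follows the proofs. Lemma~\ref{lem:comp} tells us whether a given separation belongs to a given tangle. If $S_i$ is the first set at which the lists of two tangles differ, then one of the separations~\eqref{eq:top} for $S_i$ is a distinguisher of minimum order. Each use of Lemma~\ref{lem:uncross} computes at most one separation $X\wedge Y$ or $\overline X\wedge Y$, and the number of uses is polynomial in the number of tangles. This gives the tree-labelling.

The sets $D$ of the regions in the proof of Theorem~\ref{thm:main} are distinct, non-empty and form a laminar family, so there are fewer than $2n$ of them. For each region, Lemma~\ref{lem:split} inspects at most $Nn$ pairs $(S,C)$. Each of the at most $n$ pieces is found as a largest component of the digraphs $G[(C\cap D)\setminus(P_1\cup\dots\cup P_{j-1})]$, taken over all light pairs $(S,C)$.
\end{proof}

\end{document}
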